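\documentclass[a4paper]{jpconf}
\usepackage{amsmath}
\usepackage{slashed}
\allowdisplaybreaks
\newcommand{\DD}{\overleftrightarrow{D}}
\newcommand{\ab}{\bar\alpha}
\newcommand{\xb}{\bar x}
\newcommand{\xib}{\bar\xi}
\newcommand{\qv}{|\mathbf{q}|}
\begin{document}
\title{New physics in top decay beyond dimension six}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The effects of dimension-eight operators on the three-body decay $t\to be^+\nu$ are computed, together with the next-to-leading order QCD corrections to all those present at the tree level. We also show that each Legendre moment of order $N\geq3$ of the lepton angle starts at the order $\Lambda^{2-2N}$, where it depends on a single operator to all orders in $\alpha_s$. Its QCD correction is derived for every $N$ and integrated in closed form for $N=3$, where it amounts to $-18\%$.
\end{abstract}

\section{Introduction}

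No resonance beyond the Standard Model (SM) has been established at the LHC, while the top decay has become a precision measurement. The effects of heavy new physics on this decay can be expanded in the inverse of its scale $\Lambda$. At the order $\Lambda^{-2}$, the width, the W helicities and the lepton invariant mass were obtained at the tree level in Refs.~\cite{Degrande,ZW}. The next-to-leading order (NLO) QCD corrections have since been computed for the dimension-six operators~\cite{Drobnak,Zhang,Boughezal}, and recent bounds can be found in Ref.~\cite{Haisch}. Less is known at the order $\Lambda^{-4}$, where the dimension-eight operators~\cite{Murphy,Li} enter. The closest work is Ref.~\cite{Kianfar}, which treats a subset of them at the tree level and for an on-shell W.

This paper removes those three restrictions. It also identifies angular moments which isolate one operator at each order in $1/\Lambda^2$. The use of higher moments to detect derivative operators is due to Ref.~\cite{Gratrex} for exclusive B decays and to Ref.~\cite{Alioli} for the Drell--Yan process, see also Ref.~\cite{Moments}. Contact amplitudes with a top quark have been classified in Ref.~\cite{Bradshaw}. To our knowledge, the distribution~\eqref{eq:master}, its NLO correction~\eqref{eq:HOV} and the moments given by Eqs.~\eqref{eq:MN}, \eqref{eq:KN} and~\eqref{eq:M3} are new. The power counting is set up in section~\ref{eft} and the decay is computed in section~\ref{topdecay}.

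\section{Effective field theories}\label{eft}

We add to the SM all the gauge invariant operators $\mathcal O_i$ of dimension $d_i>4$ which conserve the baryon and lepton numbers,
\begin{equation}
\mathcal L=\mathcal L_{SM}+\sum_i\frac{C_i}{\Lambda^{d_i-4}}\,\mathcal O_i .
\end{equation}
The top is on shell and unpolarized, the other fermions are massless and $V_{tb}=1$. The only radiative corrections kept are those of QCD. The process is therefore $t(p)\to X\,e^+(p_e)\,\nu(p_\nu)$, where $X$ is a b quark with any QCD radiation and is summed over. We define
\begin{equation}
q=p_e+p_\nu,\qquad \Delta=p_e-p_\nu,\qquad s=q^2,\qquad L^\mu=\bar u_\nu\gamma^\mu P_Lv_e ,
\end{equation}
so that $L\cdot q=L\cdot\Delta=q\cdot\Delta=0$. The angle $\theta$ is that of the positron in the rest frame of the pair, measured from the direction of flight of the pair in the top rest frame.

The angular momentum $J$ of the pair is tied to the order in $1/\Lambda$. The two leptons are created at the same vertex. If its only other leg is a W, then $J\leq1$. Otherwise, we write the operator as a sum of contractions of two irreducible Lorentz tensors of type $(j_1,j_2)$. The first is made of the two lepton fields and the second of at least two other fields. Such a tensor only contains $J\leq j_1+j_2$. The dimension of a fermion, of a field strength or of the Higgs field exceeds its $j_1+j_2$ by one, while a derivative adds one to the dimension and at most one to $j_1+j_2$. Each tensor has thus at least the dimension $J+2$. Consequently, a partial wave $J\geq2$ requires $d_i\geq 2J+4$ and is of order $\Lambda^{-2J}$ or smaller.

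The bound is reached only if both tensors are bilinears with the largest possible $j_1+j_2$. In our approximation, the second one is then built from $\bar b$ and $t$. Only left-handed leptons interfere with the SM. Their bilinear is a weak triplet of type $(J/2,J/2)$, which forces the quarks to be left-handed too. A total derivative gives a factor $q^\mu$, which carries no angular momentum. One operator is left,
\begin{equation}
\mathcal O_J=\big(\bar l\gamma^{\mu_1}\tau^i\,i\DD{}^{\mu_2}\cdots i\DD{}^{\mu_J}l\big)\big(\bar Q\gamma_{(\mu_1}\tau^i\,i\DD_{\mu_2}\cdots i\DD_{\mu_J)}Q\big),\label{eq:OJ}
\end{equation}
where $Q$ is the third generation doublet, $\DD=D-\overleftarrow D$ and the brackets select the symmetric traceless part. Its coefficient $C_J$ is real. As gluons do not couple to the leptons, this conclusion holds to all orders in $\alpha_s$.

\section{Top decay}\label{topdecay}

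\subsection{The operators}\label{ops}

Amplitudes with a right-handed b or electron, or with a change of lepton flavor, do not interfere with the SM. Up to the order $\Lambda^{-4}$, they only add squares of dimension-six amplitudes, see for example Refs.~\cite{Drobnak,Zhang,AS}. We denote this contribution by $d\Gamma_R$ and do not recompute it. Operators with an explicit gluon field strength do not contribute at the tree level and are left aside in sections~\ref{ops}--\ref{width}. Up to the order $\Lambda^{-4}$, the remaining amplitude is
\begin{equation}
\mathcal M=L_\mu\langle X|F_VV^\mu+F_TT^\mu+F_2\,\Delta_\nu O^{\mu\nu}|t\rangle,\label{eq:amp}
\end{equation}
with
\begin{gather}
V^\mu=\bar b\gamma^\mu P_Lt,\qquad T^\mu=-\frac{1}{m_t}\bar b\,i\sigma^{\mu\nu}q_\nu P_Rt,\qquad O^{\mu\nu}=\bar b\gamma^{(\mu}iD^{\nu)}P_Lt,\\
F_V=\frac{g^2f_V/2}{s-m_W^2+im_W\Gamma_W}+c_0+c_1(s-m_W^2),\qquad
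F_T=\frac{g^2f_T/2}{s-m_W^2+im_W\Gamma_W}+c_T,
\end{gather}
where $f_V$, $f_T$, $c_0$, $c_1$, $c_T$ and $F_2$ are constants.

To see this, we split the amplitude into the W pole and a local part. The residue is a product of on-shell vertices and only contains $V$ and $T$. By dimensional analysis, the local part has at most two derivatives, each being a $q$, a $\Delta$ or a $\DD$ between the quarks. There are three cases.
\begin{itemize}
\item Without $\DD$, the quark bilinear is a scalar, a vector or a chiral tensor. Since $L^{[\mu}\Delta^{\nu]}$ is proportional to the dual of $L^{[\mu}q^{\nu]}$, the only invariants are $L\cdot V$, $s\,L\cdot V$ and $L\cdot T$.
\item With one $\DD$, the Gordon identities reduce $\bar b\DD{}^\mu P_Rt$, $\bar b\sigma^{\mu\nu}\DD_\nu P_Rt$ and the antisymmetric part of $\bar b\gamma^\mu\DD{}^\nu P_Lt$ to the first case. The Dirac equation does the same for the divergence of the symmetric part, up to a gluon field strength. Only $L_\mu\Delta_\nu O^{\mu\nu}$ survives.
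\item With two $\DD$, no momentum is left to contract the indices. They form $\slashed D$, $D^2$ or a commutator and give nothing new.
\end{itemize}

For the operators and the conventions of Ref.~\cite{Degrande}, the constants at the order $\Lambda^{-2}$ are
\begin{equation}
f_V=1+\frac{C^{(3)}_{\phi q}v^2}{\Lambda^2},\qquad f_T=\frac{\sqrt2\,C_{tW}v^2m_t}{\Lambda^2m_W},\qquad c_0=\frac{2C^{(3)}_{ql}}{\Lambda^2}.
\end{equation}
The other corrections to the on-shell W vertices, including those of Ref.~\cite{Kianfar}, and the four-fermion operators with two Higgs fields only shift them. The three other constants are new at dimension eight. They are generated independently by $\mathcal O_2$ and by
\begin{equation}
\mathcal O_D=D^\nu(\bar l\gamma^\mu\tau^il)\,D_\nu(\bar Q\gamma_\mu\tau^iQ),\qquad
\mathcal O_T=D_\nu(\bar l\gamma_\mu\tau^il)\,\bar Q\sigma^{\mu\nu}\tau^it\,\tilde\phi+h.c.,
\end{equation}
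which give
\begin{equation}
c_1=\frac{2C_D}{\Lambda^4},\qquad c_T=-\frac{\sqrt2\,v\,m_tC_T}{\Lambda^4},\qquad F_2=-\frac{4C_2}{\Lambda^4}.
\end{equation}

\subsection{The differential distribution}

We set $m_t=1$ except in the final results, and define $y=s/m_t^2$ and $z=p_X^2/m_t^2$. The momentum of the pair in the top rest frame is $\qv$. For a pair of helicity $\lambda$, one has $|L\cdot\epsilon_\lambda|^2=2s\,\Theta_\lambda$, with $\Theta_\pm=(1\pm\cos\theta)^2/4$ and $\Theta_0=\sin^2\theta/2$. The tensor $L^{(\mu}\Delta^{\nu)}$ is orthogonal to $q$ and is thus a pure $J=2$ wave. The ratio of Wigner functions $d^2_{\lambda1}/d^1_{\lambda1}$ is proportional to $\cos\theta-\lambda/2$. We can therefore define helicity amplitudes by
\begin{equation}
L\cdot V=\sum_\lambda(L\cdot\epsilon_\lambda)V_\lambda,\qquad
L_\mu\Delta_\nu O^{\mu\nu}=\sum_\lambda(L\cdot\epsilon_\lambda)\Big(\cos\theta-\frac\lambda2\Big)O_\lambda+\dots,
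\end{equation}
and $T_\lambda$ like $V_\lambda$. The dots stand for $\lambda=\pm2$ and drop out, since different helicities do not interfere after the azimuthal integration. Including the phase space, we obtain
\begin{multline}
\frac{d(\Gamma-\Gamma_R)}{dy\,d\cos\theta}=\frac{m_t^5}{512\pi^3}\sum_{\lambda=0,\pm}\Theta_\lambda\Big[|F_V|^2H^{VV}_\lambda+2\,{\rm Re}(F_VF_T^*)H^{VT}_\lambda+|F_T|^2H^{TT}_\lambda\\
+2m_t^2\,{\rm Re}(F_2F_V^*)\Big(\cos\theta-\frac\lambda2\Big)H^{OV}_\lambda\Big]+\mathcal O(\Lambda^{-6}),\label{eq:master}
\end{multline}
where
\begin{equation}
H^{AB}_\lambda(y)=y\int dz\,2\qv\sum_XA_\lambda B_\lambda^* .
\end{equation}
The sum includes all the spins and the phase space of $X$, normalized to $\delta(z)$ for a single b quark. These functions are real by the time reversal invariance of QCD, and Eq.~\eqref{eq:master} holds to all orders in $\alpha_s$.

At the tree level, $T_0=yV_0$, $T_-=V_-$ and $O^{\mu\nu}=p^{(\mu}V^{\nu)}$. Since $\Delta\cdot p=\qv\cos\theta$, the last relation gives $O_\lambda=\qv V_\lambda$. The functions with $\lambda=+$ vanish and
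\begin{gather}
\big(H_0^{VV},H_0^{VT},H_0^{TT}\big)=(1-y)^2\,\big(1,y,y^2\big),\qquad H_-^{VV}=H_-^{VT}=H_-^{TT}=2y(1-y)^2,\nonumber\\
H_\lambda^{OV}=\frac{1-y}{2}\,H_\lambda^{VV}.\label{eq:tree}
\end{gather}
Up to their normalization, $H_\lambda^{VV}$, $H_\lambda^{VT}$ and $H_\lambda^{TT}$ are the helicity widths of $t\to bW$ with vector and dipole couplings and $m_W^2\to s$. They are known at NLO~\cite{Drobnak}. The only missing NLO function is $H^{OV}_\lambda$, which is computed in sections~\ref{virtual} and~\ref{real}.

\subsection{The width and the lepton invariant mass}\label{width}

Since $\int d\cos\theta\,\Theta_\lambda(\cos\theta-\lambda/2)=0$, the operator $\mathcal O_2$ affects neither the invariant mass distribution nor the width at the order $\Lambda^{-4}$. For $\Gamma_W\to0$, the interference of the other contact terms with the SM is a principal value. With $y_W=m_W^2/m_t^2$, Eq.~\eqref{eq:tree} gives
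\begin{gather}
\delta\Gamma=\frac{g^2m_t^3}{768\pi^3}\,{\rm Re}\Big[(S_0+2S_1)\,c_0+\frac{m_t^2}{2}\,c_1+3S_1\,c_T\Big],\\
S_0=(1-y_W)^2\ln\frac{1-y_W}{y_W}+y_W-\frac32,\qquad S_1=y_WS_0+\frac13 .\nonumber
\end{gather}
For $m_t=172.5$~GeV and $m_W=80.4$~GeV, $S_0+2S_1=-0.047$ and $3S_1=0.676$. The first number is the accidental cancellation noticed in Ref.~\cite{Degrande}, and is small enough to be sensitive to the W width. The cancellation does not persist at dimension eight. For equal coefficients and $\Lambda=1$~TeV, $\mathcal O_D$ and $\mathcal O_T$ reach about 30\% and 40\% of the dimension-six term in modulus, although $m_t^2/\Lambda^2$ is only 3\%.

The W propagator cancels in the term with $c_1$. To all orders, its QCD corrections are thus those of the semileptonic width in the Fermi theory. At NLO, they give the factor~\cite{JK}
\begin{equation}
1+\ab\Big(\frac{25}{2}-2\pi^2\Big),\qquad \ab\equiv\frac{C_F\alpha_s}{4\pi}.\label{eq:fermi}
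\end{equation}

\subsection{The W helicities and the higher moments}

On the W peak, the helicity fractions only depend on the residues. Away from it, three fractions no longer describe the angular distribution, because
\begin{equation}
\sum_\lambda\Theta_\lambda\Big(\cos\theta-\frac\lambda2\Big)H_\lambda=\frac{4H_0+3H_++3H_-}{20}P_1+\frac{H_+-H_-}{4}P_2-\frac{2H_0-H_+-H_-}{10}P_3 ,
\end{equation}
where $P_N(\cos\theta)$ are the Legendre polynomials. As the interference changes sign at the W mass, we consider the moments
\begin{equation}
M_N=\int d\Gamma\,(s-m_W^2)\,P_N(\cos\theta),\qquad N\geq3 .
\end{equation}
Two partial waves contribute to $M_N$ only if $J+J'\geq N$. If both are due to new physics, their product is suppressed at least by $\Lambda^{-2N}$ according to section~\ref{eft}. The SM has $J'=1$, so that its interference starts at $\Lambda^{2-2N}$ with the operator $\mathcal O_J$, $J=N-1$. Hence \emph{the leading term of $M_N$ depends only on $C_{N-1}$, to all orders in $\alpha_s$}. This statement covers all the operators, including those left aside in section~\ref{ops}.

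To compute $M_N$, only the coefficient of $\cos^N\theta$ is needed. Each derivative of Eq.~\eqref{eq:OJ} gives $-\Delta$ on the lepton line and $2iD$ on the quark line, so that $F_2$ generalizes to $F_J=-(-2)^JC_J/\Lambda^{2J}$. The term of highest degree in $L^\mu L^{*\rho}$ is $-\Delta^\mu\Delta^\rho$. The highest power of $\cos\theta$ is then selected by $\sin\theta\to i\cos\theta$. This amounts to replacing $\Delta$ by $\sqrt s\cos\theta\;n$, where, in the rest frame of the pair,
\begin{equation}
n=(0,i\cos\varphi,i\sin\varphi,1),\qquad n^2=n\cdot q=0,\qquad n_t\equiv n\cdot p=\qv/\sqrt y .
\end{equation}
The coefficient of $\cos^N\theta$ in $d\Gamma/dy\,dz\,d\cos\theta$ is thus $-2\qv\,y^{N/2}\,{\rm Re}(F_JF_V^*)\,\mathcal W/(512\pi^3)$, with
\begin{equation}
\mathcal W=\int\frac{d\varphi}{2\pi}\sum_X\langle t|\bar t\slashed nP_Lb|X\rangle\langle X|O(n)|t\rangle,\qquad O(n)=\bar b\,\slashed n\,(in\cdot D)^{J-1}P_Lt .
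\end{equation}
At the tree level, $\mathcal W=4n_t^N\delta(z)$. We define the NLO coefficient $K_N$ by
\begin{equation}
\int dy\,dz\,2\qv\,(2\sqrt y)^N\,\frac{\mathcal W}{4}=\frac{1+\ab K_N}{N+2}.\label{eq:Kdef}
\end{equation}
Using $\int_{-1}^1dc\,c^NP_N(c)=2^{N+1}(N!)^2/(2N+1)!$, we find for $\Gamma_W\to0$
\begin{equation}
M_N=\frac{(-2)^{N-1}(N!)^2}{(N+2)(2N+1)!}\;\frac{g^2m_t^{2N+1}}{128\pi^3}\;\frac{C_{N-1}}{\Lambda^{2N-2}}\;\big(1+\ab K_N\big).\label{eq:MN}
\end{equation}

\subsection{The virtual corrections}\label{virtual}

The matrix elements of $O(n)$ determine $K_N$ and, for $J=2$, the three functions $H_\lambda^{OV}$. We compare them with those of the SM current, since the difference is infrared finite. We use $4-2\epsilon$ dimensions, the Feynman gauge, an anticommuting $\gamma_5$, the pole mass and the $\overline{\rm MS}$ scheme for $C_J(\mu)$. Let $a=1-y$, and let $E_V$ and $E_T$ be the tree-level matrix elements of $n\cdot V$ and $n\cdot T$. They satisfy $E_V-E_T=2n_t\,\bar u_bP_Ru_t$.

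The vertex diagram with a gluon of momentum $k$ is that of the SM with an extra factor $(n_t-n\cdot k)^{J-1}$. We combine the denominators and shift $k\to k+r[up+(1-u)p_b]$. The remaining powers of $n\cdot k$ integrate to $n^2$ or to $\slashed n\slashed n$ and vanish. The extra factor is therefore $n_t^{J-1}(1-r)^{J-1}$. With a general weight $w(r)$, the diagram reads
\begin{gather}
\mathcal V[w]=\ab\,(\mu^2e^{\gamma_E})^\epsilon\int_0^1\!r\,dr\!\int_0^1\!du\;w(r)\left[\frac{2(1-\epsilon)^2\,\Gamma(\epsilon)}{\mathcal D^{\epsilon}}E_V-\frac{\Gamma(1+\epsilon)}{\mathcal D^{1+\epsilon}}\,\mathcal N\right],\\
\mathcal D=r^2u(a+yu),\qquad \mathcal N=2(1-ru)\big[a(1-r)-yru\big]E_V+2ru(1-r)(E_V-E_T).\nonumber
\end{gather}
The terms of order $\epsilon$ in $\mathcal N$ are proportional to $ru$ and multiply no pole. For $w=1$ and $\mu=1$, adding the wave function term $-\ab(3/2\epsilon+2)E_V$ reproduces the known form factor~\cite{Bauer},
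\begin{equation}
\langle n\cdot V\rangle=E_V-\ab\Big[\frac1{\epsilon^2}+\frac{5-4\ln a}{2\epsilon}+2\ln^2a-3\ln a+2\,{\rm Li}_2(y)+\frac{\pi^2}{12}+6\Big]E_V-\ab\,\frac{\ln a}{y}E_T .\label{eq:ff}
\end{equation}
The difference with the SM vertex is $-n_t^{J-1}\mathcal V[w_J]$, where $w_J=1-(1-r)^{J-1}$. This weight removes the soft singularity at $r=0$, and the integration over $u$ gives
\begin{multline}
\mathcal V[w_J]=\ab\int_0^1dr\,w_J\bigg\{\bigg[2r\Big(\frac1{\epsilon_{UV}}+\ln\frac{\mu^2}{ar^2}-1\Big)+\frac{2(1-r)}{r}\Big(\frac1{\epsilon_{IR}}+\ln\frac{\mu^2}{a^2r^2}\Big)\bigg]E_V\\
-2(1-r)\frac{\ln a}{y}E_T\bigg\}.
\end{multline}
The gluon can also be attached to the operator. For quark momenta $p_1$ and $p_2$, this vertex is $g_sT^An^\alpha\slashed nP_L\sum_{i=0}^{J-2}(n\cdot p_1)^i(n\cdot p_2)^{J-2-i}$. After the shift of the loop momentum, the sum equals $n_t^{J-2}w_J/r$. The two diagrams in which this gluon ends on the top and on the b give
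\begin{equation}
-\ab\,n_t^{J-1}E_V\int_0^1dr\,w_J\,\frac{2(1-r)}{r}\bigg[\Big(\frac1{\epsilon_{UV}}+\ln\frac{\mu^2}{r^2}\Big)+\Big(\frac1{\epsilon_{UV}}-\frac1{\epsilon_{IR}}\Big)\bigg],
\end{equation}
and the tadpole vanishes. The infrared pole cancels in the sum. The ultraviolet pole multiplies $\int dr\,w_J\,2[1+(1-r)^2]/r$, which is the known anomalous dimension of the non-singlet twist-two operators. After its subtraction,
\begin{gather}
\langle O(n)\rangle=n_t^{J-1}\Big[\langle n\cdot V\rangle-\ab\,\Omega_JE_V+\ab\,\frac{J-1}{J+1}\,\frac{\ln a}{y}E_T\Big],\label{eq:virt}\\
\Omega_J=\int_0^1dr\,w_J\Big[2\,\frac{1+(1-r)^2}{r}\ln\frac{\mu^2}{ar^2}-2r\Big],\qquad\Omega_2=\frac83\ln\frac{\mu^2}{a}+\frac{52}{9}.\nonumber
\end{gather}
In the massless limit $y\to-\infty$, the constant $52/9$ agrees with the difference between the vector form factor and the spin-two quark form factor of Ref.~\cite{Ahmed}.

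\subsection{The real emission}\label{real}

In the top rest frame, we write the light-cone components of $p_X=p_b+k$ along its direction as $(a,ax)$, and those of the gluon as $(a\xi,ax\xib)$. The variables $a$, $x$ and $\xi$ run from 0 to 1, with $\xb=1-x$ and $\xib=1-\xi$. Then
\begin{gather}
y=(1-a)(1-ax),\qquad z=a^2x,\qquad 2\qv=a\xb,\qquad dy\,dz=a^2\xb\,da\,dx,\nonumber\\
d\equiv2p\cdot k=a\omega,\qquad\omega=\xi+x\xib .
\end{gather}
The coupling, the color factor and the phase space of $X$ combine into $\ab\int d\xi$. Between $\bar u_b$ and $P_Lu_t$, the emissions from the b, from the top and from the operator involve
\begin{equation}
A^\alpha=\frac{(2p_b^\alpha+\gamma^\alpha\slashed k)\slashed n}{z},\qquad B^\alpha=\frac{\slashed n(2p^\alpha-\slashed k\gamma^\alpha)}{d},\qquad Z^\alpha=n^\alpha\slashed n .
\end{equation}
Let $n_b=n\cdot p_b$, $n_k=n_t-n_b$ and $\sigma_J=(n_t^{J-1}-n_b^{J-1})/n_k$. The amplitude of $n\cdot V$ is $G=A-B$, and that of $O(n)$ is
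\begin{equation}
n_t^{J-1}A-n_b^{J-1}B-\sigma_JZ=n_t^{J-1}G+\sigma_JR,\qquad R=n_kB-Z .\label{eq:realamp}
\end{equation}
The remainder $R$ is gauge invariant and has neither a soft nor a collinear pole. Its interference with $G$ is integrable in four dimensions.

The separate helicities are conveniently obtained with two-component spinors. With $p_X$ along the third axis,
\begin{gather}
\mathsf n\equiv n\cdot\bar\sigma=\begin{pmatrix}-1/\rho&\zeta\\-1/\zeta&\rho\end{pmatrix},\qquad\rho^2=\frac{1-ax}{1-a},\\
\psi=\sqrt a\begin{pmatrix}\sqrt{x\xi}\\ \sqrt{\xib}\end{pmatrix},\quad
\tilde\psi=\sqrt a\begin{pmatrix}\sqrt{\xib}\\-\sqrt{x\xi}\end{pmatrix},\quad
\kappa=\sqrt a\begin{pmatrix}\sqrt{x\xib}\\-\sqrt\xi\end{pmatrix},\quad
\tilde\kappa=\sqrt a\begin{pmatrix}\sqrt\xi\\ \sqrt{x\xib}\end{pmatrix}.\nonumber
\end{gather}
Here $\zeta$ is the phase which carries the azimuth $\varphi$, $p_b\cdot\sigma=\psi\psi^T$ and $k\cdot\sigma=\kappa\kappa^T$. The two gluon polarizations are $\varepsilon_1\cdot\bar\sigma=\sqrt{2/z}\,\tilde\kappa\tilde\psi^T$ and its transpose. As row vectors acting on the top spinor, the amplitudes are
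\begin{align}
G_1&=\frac{\sqrt2}{d\sqrt z}\,\kappa^T\begin{pmatrix}ax&0\\0&a\end{pmatrix}\mathsf n,&
G_2&=\frac{\sqrt2}{d\sqrt z}\,\psi^T\mathsf n\Big(\sqrt z\,\kappa\tilde\kappa^T-a\xb\sqrt{\xi\xib}\Big),\nonumber\\
R_1&=\frac{(\kappa^T\mathsf n\tilde\kappa)\,\psi^T\mathsf n}{\sqrt2\,d},&
R_2&=\frac{(\tilde\kappa^T\mathsf n\kappa)\,\psi^T\mathsf n-(\kappa^T\mathsf n\kappa)(\psi^T\mathsf n\kappa)\,\tilde\kappa^T}{\sqrt2\,d}.
\end{align}
Let $G_{h,\lambda}$ and $R_{h,\lambda}$ be the coefficients of $\zeta^\lambda$, which are real. For $J=2$, the tensor $n^\mu n^\nu$ is a pure spin two and the power of $\zeta$ is its helicity. Up to a common phase, $V_\lambda$ and $O_\lambda$ are thus $2^{|\lambda|/2}$ times the coefficients of $\zeta^\lambda$ in $n\cdot V$ and $\sqrt y\,O(n)$, the normalization being fixed by the tree level. Eqs.~\eqref{eq:virt} and~\eqref{eq:realamp} then give
\begin{multline}
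H^{OV}_\lambda=\int dz\,\qv\frac{dH^{VV}_\lambda}{dz}-\ab\,\frac{1-y}{2}\bigg[\Big(\frac83\ln\frac{\mu^2}{1-y}+\frac{52}{9}\Big)H^{VV}_\lambda-\frac{\ln(1-y)}{3y}H^{VT}_\lambda\bigg]\\
+\ab\,2^{|\lambda|}y^{3/2}\int_0^{(1-\sqrt y)^2}\!dz\,2\qv\int_0^1d\xi\sum_{h=1,2}R_{h,\lambda}\cdot G_{h,\lambda}+\mathcal O(\alpha_s^2).\label{eq:HOV}
\end{multline}
The first term only involves the SM hadronic tensor as a function of the hadronic energy and mass, which is given at NLO in Ref.~\cite{DFN}. The other terms are finite. This completes Eq.~\eqref{eq:master} at NLO.

For $\mathcal W$, both amplitudes contain the same null vector and the traces are short, since $\slashed n\slashed p\slashed n=2n_t\slashed n$. We denote by $(A,B)$ an interference summed over the spins and the polarizations. The terms with a Levi-Civita tensor are odd in the azimuth and can be dropped, which leaves
\begin{gather}
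(A,A)=\frac{8n_tn_k}{z},\quad(B,B)=\frac{8n_bn_k}{d}-\frac{16n_b^2}{d^2},\quad(Z,A)=-\frac{8n_t^2n_b}{z},\quad(Z,B)=-\frac{8n_tn_b^2}{d},\nonumber\\
(A,B)=(B,A)=4n_k\Big(\frac{n_t}{z}+\frac{n_b}{d}\Big)-\frac{4(1-y)(n_t^2+n_b^2)}{zd}.
\end{gather}
The interference of the amplitude~\eqref{eq:realamp} with $G$ is therefore
\begin{equation}
\mathcal Q_J=4(n_t^2+n_b^2)\bigg[\frac{(1-y)(n_t^{J-1}+n_b^{J-1})}{zd}+\sigma_J\Big(\frac{n_t}{z}-\frac{n_b}{d}\Big)\bigg]-\frac{16\,n_b^{J+1}}{d^2}.\label{eq:Q}
\end{equation}

\subsection{The moments at NLO}

All the singularities of Eq.~\eqref{eq:Q} are at $x=0$. In the region $x<x_0\ll1$, only the eikonal factor and the splitting function remain. For $\mu=1$, they multiply the tree-level integrand of Eq.~\eqref{eq:Kdef} by $\ab$ times
\begin{multline}
\frac{e^{\gamma_E\epsilon}}{\Gamma(1-\epsilon)}\int_0^{x_0}\!dx\int_0^1\!d\xi\,(a^2x\xi\xib)^{-\epsilon}\bigg[\frac{4}{x\omega}-\frac{4}{\omega^2}-\frac{4-2(1-\epsilon)\xi}{x}\bigg]\\
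=\frac2{\epsilon^2}+\frac{5-4\ln a}{\epsilon}+4\ln^2a-10\ln a-2\ln^2x_0-7\ln x_0+7-\frac{7\pi^2}{6}.
\end{multline}
The form factor~\eqref{eq:ff} enters once in each amplitude and cancels the poles. The terms with $E_T$ do not contribute to $\mathcal W$, because $E_V$ and $E_V-E_T$ have the same interference $4n_t^2$ with the SM current. For any $N=J+1$, we obtain
\begin{equation}
K_N=(N+2)\int_0^1da\,a^{N+1}\lim_{x_0\to0}\bigg[U-\Omega_J+\int_{x_0}^1dx\,\mathcal F_J-2\ln^2x_0-7\ln x_0\bigg],\label{eq:KN}
\end{equation}
where
\begin{equation}
U=-5-\frac{4\pi^2}{3}-4\,{\rm Li}_2(1-a)-4\ln a,\qquad
\mathcal F_J=\frac{a^2\xb^2}{4}\Big(\frac{2\sqrt y}{a}\Big)^N\int_0^1d\xi\int\frac{d\varphi}{2\pi}\,\mathcal Q_J .
\end{equation}
These ingredients can be tested on the SM, $J=1$, at fixed $y=0$. The real emission is then
\begin{equation}
\int_{x_0}^1dx\int_0^1d\xi\,\xb^3\bigg[\frac{2(1+\xib^2)}{x\omega}-\frac{4\xib^2}{\omega^2}\bigg]=2\ln^2x_0+7\ln x_0+10 .
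\end{equation}
Adding $U$ at $a=1$ to the constant gives $5-4\pi^2/3$, the known correction to the top width for $m_W=0$~\cite{JK}.

We now integrate the dimension-eight case, $N=3$. With $\eta=x(1-a)$, $\beta_+=\xib(\xb+\eta)$ and $\beta_-=\xi\eta$, one has
\begin{equation}
\frac{2\sqrt y}{a}\,n_t=\xb,\qquad\frac{2\sqrt y}{a}\,n_b=\beta_+-\beta_-+\sqrt{\beta_+\beta_-}\,\big(\zeta-\zeta^{-1}\big).
\end{equation}
The azimuthal averages of the first three powers of the last expression are $b_1=\beta_+-\beta_-$, $b_2=b_1^2-2\beta_+\beta_-$ and $b_3=b_1^3-6b_1\beta_+\beta_-$. Therefore
\begin{equation}
\mathcal F_2=\xb^2\int_0^1\!d\xi\bigg[\frac{\xb(\xb^2+b_2)(1+\eta+\omega)+(\xb^2b_1+b_3)(\xb+2\eta)}{x\omega}-\frac{4b_3}{\omega^2}\bigg]=\frac1x\sum_{i=0}^4\eta^i\,h_i .
\end{equation}
The integral is elementary because $\omega$ is linear in $\xi$. With $\ell=-\ln x/\xb$,
\begin{align}
h_0&=(12\xb^2-10\xb^3+2\xb^5)\,\ell-12\xb^2+4\xb^3+\xb^4,\nonumber\\
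h_1&=(144\xb-196\xb^2+60\xb^3+4\xb^4)\,\ell-144\xb+124\xb^2-10\xb^3-\tfrac{14}{3}\xb^4,\nonumber\\
h_2&=(360-588\xb+270\xb^2-26\xb^3-2\xb^4)\,\ell-360+408\xb-96\xb^2-3\xb^3,\\
\xb\,h_3&=(240-400\xb+192\xb^2-24\xb^3)\,\ell-240+280\xb-72\xb^2+\tfrac43\xb^3,\nonumber\\
\xb\,h_4&=(40-60\xb+24\xb^2-2\xb^3)\,\ell-40+40\xb-\tfrac{22}{3}\xb^2.\nonumber
\end{align}
Each $h_i$ vanishes like $\xb^5$ for $x\to1$. This is a further check, since a $P_3$ term has to vanish like $\qv^3$ and the measure adds two powers. The integrals over $x$ are
\begin{gather}
\int_{x_0}^1\frac{dx}{x}h_0=2\ln^2x_0+7\ln x_0+\frac{599}{72},\qquad\int_0^1dx\,h_1=\frac{33}{20},\qquad\int_0^1dx\,x\,h_2=60\pi^2-\frac{532913}{900},\nonumber\\
\int_0^1dx\,x^2h_3=\frac{130279}{90}-\frac{440\pi^2}{3},\qquad\int_0^1dx\,x^3h_4=\frac{177653}{600}-30\pi^2 .
\end{gather}
Their weights $\int da\,5a^4(1-a)^i$ are $1$, $\frac16$, $\frac1{21}$, $\frac1{56}$ and $\frac1{126}$. The terms in $\pi^2$ cancel and the constants add up to $36107/4200$. Since $\int da\,5a^4\,{\rm Li}_2(1-a)=\pi^2/6-5269/3600$, the rest of Eq.~\eqref{eq:KN} is
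\begin{equation}
\int_0^1da\,5a^4\,(U-\Omega_2)=-\frac{1397}{300}-2\pi^2-\frac83\ln\mu^2 .
\end{equation}
The third moment finally reads
\begin{equation}
M_3=\frac{g^2m_t^7}{22400\,\pi^3}\,\frac{C_2(\mu)}{\Lambda^4}\left[1+\frac{C_F\alpha_s}{4\pi}\left(\frac{16549}{4200}-2\pi^2-\frac83\ln\frac{\mu^2}{m_t^2}\right)\right].\label{eq:M3}
\end{equation}
No other operator enters at the order $\alpha_s\Lambda^{-4}$. For $\mu=m_t$ and $\alpha_s=0.108$, the correction is $-18\%$, about twice that of Eq.~\eqref{eq:fermi}, and
\begin{equation}
\frac{M_3}{\text{GeV}^3}=2.3\times10^{-3}\;\frac{C_2}{\Lambda^4}\,\text{TeV}^4 .
\end{equation}

\section{Conclusion}

Besides shifting the dimension-six parameters, the dimension-eight operators bring three new constants into the tree-level amplitude that interferes with the SM in $t\to be^+\nu$. None of them is visible in the two-body decay. Two distort the lepton invariant mass and escape the cancellation that hides the dimension-six four-fermion operator in the width. The third produces a $J=2$ wave. With Eq.~\eqref{eq:HOV}, all three are known at NLO in QCD in the distribution in $s$ and $\cos\theta$. Moreover, the leading term of every moment $M_N$ with $N\geq3$ measures one operator of dimension $2N+2$, and its complete NLO correction is given by Eq.~\eqref{eq:KN}.

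Operators with a gluon field strength can affect the moments $N\leq2$ at the order $\alpha_s\Lambda^{-4}$, and those terms have not been computed here. We also derive no new bound, as we know of no measurement of $M_3$. The effect is small for $\Lambda$ around one TeV. Electroweak corrections, in particular photon radiation, generate higher moments already in the SM~\cite{Gratrex} and would have to be subtracted from such a measurement.

\section*{References}
\begin{thebibliography}{99}

\bibitem{Degrande}
Degrande C 2013 New physics in top decay (arXiv preprint, February 2013)

\bibitem{ZW}
Zhang C and Willenbrock S 2011 {\em Phys.Rev.\/} {\bf D83} 034006 (\textit{Preprint} 1008.3869)

\bibitem{Drobnak}
Drobnak J, Fajfer S and Kamenik J~F 2010 {\em Phys.Rev.\/} {\bf D82} 114008 (\textit{Preprint} 1010.2402)

\bibitem{Zhang}
Zhang C 2014 {\em Phys.Rev.\/} {\bf D90} 014008 (\textit{Preprint} 1404.1264)

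\bibitem{Boughezal}
Boughezal R, Chen C~Y, Petriello F and Wiegand D 2019 {\em Phys.Rev.\/} {\bf D100} 056023 (\textit{Preprint} 1907.00997)

\bibitem{Haisch}
Haisch U 2026 (\textit{Preprint} 2612.08210)

\bibitem{Murphy}
Murphy C~W 2020 {\em JHEP\/} {\bf 2010} 174 (\textit{Preprint} 2005.00059)

\bibitem{Li}
Li H~L, Ren Z, Shu J, Xiao M~L, Yu J~H and Zheng Y~H 2021 {\em Phys.Rev.\/} {\bf D104} 015026 (\textit{Preprint} 2005.00008)

\bibitem{Kianfar}
Kianfar A, Haghighat G and Mohammadi Najafabadi M 2026 (\textit{Preprint} 2605.00819)

\bibitem{Gratrex}
Gratrex J, Hopfer M and Zwicky R 2016 {\em Phys.Rev.\/} {\bf D93} 054008 (\textit{Preprint} 1506.03970)

\bibitem{Alioli}
Alioli S, Boughezal R, Mereghetti E and Petriello F 2020 {\em Phys.Lett.\/} {\bf B809} 135703 (\textit{Preprint} 2003.11615)

\bibitem{Moments}
Li X, Mimasu K, Yamashita K, Yang C, Zhang C and Zhou S~Y 2022 (\textit{Preprint} 2204.13121)

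\bibitem{Bradshaw}
Bradshaw L and Chang S 2023 (\textit{Preprint} 2304.06063)

\bibitem{AS}
Aguilar-Saavedra J~A 2011 {\em Nucl.Phys.\/} {\bf B843} 638--672 (\textit{Preprint} 1008.3562)

\bibitem{JK}
Jezabek M and K\"uhn J~H 1989 {\em Nucl.Phys.\/} {\bf B314} 1

\bibitem{Bauer}
Bauer C~W, Fleming S, Pirjol D and Stewart I~W 2001 {\em Phys.Rev.\/} {\bf D63} 114020 (\textit{Preprint} hep-ph/0011336)

\bibitem{Ahmed}
Ahmed T, Banerjee P, Dhani P~K, Mathews P, Rana N and Ravindran V 2016 (\textit{Preprint} 1612.00024)

\bibitem{DFN}
De~Fazio F and Neubert M 1999 {\em JHEP\/} {\bf 9906} 017 (\textit{Preprint} hep-ph/9905351)

\end{thebibliography}

\end{document}
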